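\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{rem}[thm]{Remark}
\newcommand{\OO}{{\mathcal O}}

\title[A short proof of weak boundedness]{A short proof of weak boundedness
for canonically fibered Gorenstein minimal 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Consider a Gorenstein minimal 3-fold $X$ of general type whose canonical map
induces a fibration with general fiber $F$, a curve or a surface. A theorem
of M.~Chen says that $g(F)\le 647$, respectively $p_g(F)\le 38$, once
$p_g(X)$ reaches a computable constant $K$. We give a short proof with
$K=1480$. Apart from Miyaoka's inequality and Fujita's theorem on fibrations
over curves, it uses only classical facts.
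\end{abstract}
\maketitle

\section*{\rm Introduction}

This note concerns the fibers of the canonical map $\phi_1$ of a complex
projective 3-fold $X$. We assume that $X$ is Gorenstein and minimal, with
locally factorial terminal singularities, and, as throughout \cite{Ch3}, that
it is of general type. When $\phi_1(X)$ is a curve or a surface, let $F$ be a
smooth model of an irreducible component of a general fiber. M.~Chen
(\cite{Ch3}, Theorem 0.1) proved that there is a computable constant $K$ such
that $p_g(X)\ge K$ forces $g(F)\le 647$ if $F$ is a curve, and $p_g(F)\le 38$
if $F$ is a surface. The following statement contains his theorem, with
$K=1480$ (see Theorems \ref{T:surf} and \ref{T:curve}).

\begin{thm}\label{T:main}
For $X$ and $F$ as above:

(1) If $\dim\phi_1(X)=2$, then $F$ is a curve and
$$g(F)\le 217+\frac{432}{p_g(X)-2}.$$
In particular $g(F)\le 433$ as soon as $p_g(X)\ge 4$.

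(2) If $\dim\phi_1(X)=1$, then $F$ is a surface of general type, and
$p_g(F)\le 38$ as soon as $p_g(X)\ge 1480$.
\end{thm}

Like the earlier proofs, ours follows Beauville's plan for surfaces
(\cite{Be}): bound $K_X^3$ from below, bound $\chi(\omega_X)$ from above, and
compare the two by Miyaoka's inequality. The shortest earlier treatment we
know is that of Chen and Hacon (\cite{C-H}, \S2), which needs no hypothesis
on $p_g(X)$ but does not reach the number 38. Chen and Cui (\cite{C-C}) build
on it and, with further work, obtain $g(F)\le 91$ and $p_g(F)\le 37$ for
large $p_g(X)$.

The inequalities \ref{P:surf}, \ref{L:chi} and \ref{P:curve} below can all be
found in \cite{C-H}. Our contribution is to shorten the way to them and from
them to the theorem, in three places.

First, the lower bounds for $K_X^3$ used in \cite{Ch3} and \cite{C-H} come
from lifting sections to pluricanonical systems on the 3-fold. Here both
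follow from the adjunction formula for a complete intersection in $X$
(Lemma \ref{L:adj}), and no sections are lifted.

Second, for a pencil of surfaces we compare $K_X^3$ and $\chi(\omega_X)$ with
the degree of the pencil rather than with $p_g(X)$. The genus of the base
then drops out. This replaces the three cases of \cite{Ch3}, two of which are
quoted there from \cite{Ch1}.

Third, for a family of curves we bound $\chi(\omega_X)$ by wedging with a
single 1-form. This replaces the study of ruled bases in \cite{Ch3}, and that
of the higher direct images of $\omega_X$ under the Albanese map in
\cite{Ha, C-H}.

\section{\rm Canonical pencils of surfaces}

\begin{setup}\label{S:setup} {\bf Notation.}
Until the end of Lemma \ref{L:adj}, the number $d:=\dim\phi_1(X)$ may be 1 or
2. Put $p:=p_g(X)\ge d+1$. Choose a projective resolution
$\pi:X'\to X$ on which the canonical map becomes a morphism, and let
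$$X'\overset{f}\longrightarrow W\longrightarrow W'\subset{\mathbb P}^{p-1}$$
be the Stein factorization of that morphism. We take for $F$ a general fiber
of $f$. It is smooth, and it is of general type because $K_F=K_{X'}|_F$ is
big. It maps birationally onto $V:=\pi(F)$.

The divisor $L:=\pi^*K_X$ is nef and big. We have
$$L\sim f^*H+Z',$$
where $Z'\ge 0$ is the fixed part of $|L|$ and $H$ is the pull-back to $W$ of
a hyperplane. Thus $h^0(W,H)=p$. Put
$$a:=H^d\ge\deg W'\ge p-d,$$
so that $(f^*H)^d\equiv aF$. As $L$ and $f^*H$ are nef, we have
$L^3\ge L^2\cdot f^*H\ge L\cdot(f^*H)^2$. Hence
\begin{equation}\label{E:vol}
K_X^3\ge a\,(L^{3-d}\cdot F)=a\,(K_X^{3-d}\cdot V).
\end{equation}
\end{setup}

\begin{setup}\label{S:tools} {\bf Standard inequalities.}
Miyaoka's inequality for a Gorenstein minimal 3-fold of general type
(\cite{Mi}; see also \cite{CCZ}, 2.1) is
\begin{equation}\label{E:MY}
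K_X^3\le 72\chi(\omega_X).
\end{equation}
Since $X$ has rational singularities,
\begin{equation}\label{E:chi}
\chi(\omega_X)=p-1+q(X')-h^0(\Omega^2_{X'}).
\end{equation}

Let $h:X'\to B$ be any fibration onto a smooth curve, with general fiber $G$.
By Fujita's theorem (\cite{F}), the vector bundle $h_*\omega_{X'/B}$, of rank
$p_g(G)$, has non-negative degree. Riemann--Roch on $B$ then gives
\begin{equation}\label{E:Fuj}
p\ge\chi(h_*\omega_{X'})\ge p_g(G)\,(g(B)-1).
\end{equation}
The quotient of $\operatorname{Alb}(X')$ by the image of
$\operatorname{Alb}(G)$ is generated by an image of $B$, whence the familiar
bound
\begin{equation}\label{E:q}
q(X')\le g(B)+q(G).
\end{equation}

Finally, a minimal surface $S$ of general type satisfies Noether's inequality
$K_S^2\ge 2p_g(S)-4$, and $\chi(\OO_S)\ge 1$, that is, $q(S)\le p_g(S)$
(\cite{BHPV}, Chapter VII).
\end{setup}

The next lemma is the usual conductor formula, in numerical form.

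\begin{lem}\label{L:adj}
Let $D_1,\dots,D_d$ be effective Cartier divisors on $X$ whose
scheme-theoretic intersection $Y$ has codimension $d$. Suppose that $V$ is a
component of $Y$ and that $Y$ is reduced at the generic point of $V$. Then
$$K_F\cdot(L|_F)^{2-d}\le (K_X+D_1+\dots+D_d)\cdot K_X^{2-d}\cdot V.$$
\end{lem}
\begin{proof}
Put $D:=K_X+\sum D_i$, and let $\nu:N\to V\subset Y$ be the normalization of
$V$. Adjunction on the Gorenstein variety $X$ and duality for the finite
morphism $\nu$ (\cite{K-M}, \S5.5) give
$$\omega_Y=\OO_Y(D),\qquad
\nu_*\omega_N={\mathcal H}om_Y(\nu_*\OO_N,\omega_Y).$$
Evaluation at $1$, followed by pull-back, is a map
$\nu_*\omega_N\to\omega_Y\to\nu_*\nu^*\omega_Y$. At the generic point of $V$
it is an $\OO_N$-linear isomorphism, because $\nu:N\to Y$ is an isomorphism
there. It is therefore $\OO_N$-linear everywhere, its target being torsion
free. So there is a non-zero map $\omega_N\to\nu^*\omega_Y$, and
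$$\nu^*D\sim K_N+\Delta\quad\text{with}\quad\Delta\ge 0.$$
Intersect with $(\nu^*K_X)^{2-d}$. The contribution of $\Delta$ is
non-negative since $K_X$ is nef. That of $K_N$ is $K_F\cdot(L|_F)^{2-d}$,
since the birational morphism $F\to N$ pushes $K_F$ forward to $K_N$.
\end{proof}

For the rest of this section $d=1$, and $\sigma:F\to F_0$ is the morphism to
the minimal model. The number $K_X\cdot V^2$ in the next proof is also used
in \cite{Ch1, Ch2, CCZ, C-C}, where the argument divides according to whether
it vanishes. Lemma \ref{L:adj} makes this division unnecessary.

\begin{prop}\label{P:surf}
If $d=1$, then
$$K_X^3\ge\frac{a^3}{(a+1)^2}K_{F_0}^2\ge (a-2)K_{F_0}^2.$$
\end{prop}
\begin{proof}
The prime divisor $V$ is Cartier, as $X$ is locally factorial. Put
$\lambda:=K_X^2\cdot V=(L|_F)^2$, which is positive because $L|_F$ is nef and
big. Intersecting $L\equiv aF+Z'$ with $L\cdot\pi^*V$, we get
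$$\lambda=a\,K_X\cdot V^2+K_X\cdot V\cdot\pi_*Z'\ge a\,K_X\cdot V^2,$$
since $K_X$ is nef and $V$ is not a component of $\pi_*Z'$. Now
$K_F-\sigma^*K_{F_0}$ is effective, so Lemma \ref{L:adj} with $D_1=V$ gives
$$\sigma^*K_{F_0}\cdot L|_F\le K_F\cdot L|_F\le\lambda+K_X\cdot V^2
\le\frac{a+1}{a}\,\lambda.$$
By the Hodge index theorem on $F$,
$$\lambda\,K_{F_0}^2\le(\sigma^*K_{F_0}\cdot L|_F)^2
\le\frac{(a+1)^2}{a^2}\,\lambda^2.$$
As $K_X^3\ge a\lambda$ by \eqref{E:vol}, the first inequality follows. The
second holds because $(a-2)(a+1)^2=a^3-3a-2$.
\end{proof}

\begin{thm}\label{T:surf}
If $d=1$ and $p_g(X)\ge 1480$, then $p_g(F)\le 38$.
\end{thm}
\begin{proof}
Put $r:=p_g(F)$ and $b:=g(W)$, and suppose $r\ge 39$. From $p\ge 2$ and
$p\ge r(b-1)$, which is \eqref{E:Fuj}, we get $h^0(W,H)=p>b$. So $H$ is
non-special, and $a=p+b-1\ge 1479$ by Riemann--Roch. Hence \eqref{E:chi} and
\eqref{E:q} give
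\begin{equation}\label{E:key}
\chi(\omega_X)\le p-1+b+q(F)=a+q(F)\le a+r.
\end{equation}
By Noether's inequality, Proposition \ref{P:surf} and \eqref{E:MY},
$$(2r-4)(a-2)\le K_X^3\le 72(a+r).$$
This rearranges to
$$(r-38)(a-38)\le 1440,$$
which is impossible for $r\ge 39$ and $a\ge 1479$.
\end{proof}

\begin{rem}
Stronger inputs improve the constants. Neither of the following is needed for
Theorem \ref{T:main}.

(1) As in \cite{C-C}, one may use Debarre's inequality $K_{F_0}^2\ge 2r$,
valid when $q(F)>0$ (\cite{D}). In that case the proof above gives
$(r-36)(a-38)\le 1368$. When $q(F)=0$, \eqref{E:key} gives
$(2r-4)(a-2)\le 72a$. Either way $r\ge 39$ forces $a\le 494$. So 1480 can be
replaced by 496, which is below the threshold 800 stated in \cite{Ch3},
Theorem 1.5.

(2) By \cite{GKPT}, the constant 72 in \eqref{E:MY} can be replaced by 64
(see \cite{D-H}, \S2.2). For $r\ge 35$ the proof above then gives
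$(r-34)(a-34)\le 1152$. So $p_g(F)\le 34$ whenever $p_g(X)\ge 1188$.
\end{rem}

\section{\rm Canonical families of curves}

\begin{setup}\label{S:CdF} {\bf Notation and a classical theorem.}
Now let $d=2$ in \ref{S:setup}, so that $F$ is a smooth curve of genus
$g\ge 2$. We need the theorem of Castelnuovo and de Franchis (see \cite{Ca},
\S1, for arbitrary dimension). It says that if $U$ is a vector space of
holomorphic 1-forms on a smooth projective variety, with $\dim U\ge 2$ and
$\beta\wedge\gamma=0$ for all $\beta,\gamma\in U$, then the forms in $U$ are
pulled back by a fibration onto a smooth curve $B$. In particular
$g(B)\ge\dim U$. We apply it as one classically does to find an irrational
pencil on a surface with negative $\chi(\OO)$.
\end{setup}

\begin{lem}\label{L:chi}
One has $\chi(\omega_X)\le 2p$.
\end{lem}
\begin{proof}
Put $k:=q(X')-h^0(\Omega^2_{X'})$. By \eqref{E:chi} we must show that
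$k-1\le p$, so we may assume $k\ge 2$. Fix a non-zero holomorphic 1-form
$\alpha$ on $X'$. The kernel $U$ of
$$\alpha\wedge-:H^0(\Omega^1_{X'})\longrightarrow H^0(\Omega^2_{X'})$$
has dimension at least $k$. Each element of $U$ is a rational function times
$\alpha$, so any two have zero wedge product. By \ref{S:CdF} there is a
fibration $X'\to B$ with $g(B)\ge k$. Its general fiber $G$ has
$p_g(G)\ge 1$, because a non-zero section of $K_{X'}$ restricts to a non-zero
section of $K_G$. Now \eqref{E:Fuj} gives $p\ge g(B)-1\ge k-1$.
\end{proof}

The following inequality is due to Chen (\cite{Ch2}, Theorem 4.1(ii)), and is
quoted without proof in \cite{Ch3} and \cite{C-H}.

\begin{prop}\label{P:curve}
If $d=2$, then $K_X^3\ge\frac{2}{3}(g-1)(p-2)$.
\end{prop}
\begin{proof}
Write $|K_X|=|M|+Z$, where $Z$ is the fixed part. Both $M$ and $Z$ are
Cartier, as $X$ is locally factorial. Two general members $H_1,H_2\in|H|$
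meet transversally in general points of $W$. Take for $F$ the fiber over one
of these points. The divisors $D_i:=\pi_*f^*H_i$ are general members of
$|M|$, so they have no common component. At the generic point of $F$, the map
$\pi$ is an isomorphism and $f$ is smooth. Hence $D_1\cap D_2$ coincides with
$V$, as a scheme, near the generic point of $V$. Lemma \ref{L:adj} gives
$$2g-2\le(K_X+2M)\cdot V=(3K_X-2Z)\cdot V\le 3K_X\cdot V,$$
the last step because $V\not\subset Z$. Now apply \eqref{E:vol} and
$a\ge p-2$.
\end{proof}

\begin{thm}\label{T:curve}
If $d=2$, then $g\le 217+432/(p_g(X)-2)$.
\end{thm}
\begin{proof}
By Proposition \ref{P:curve}, \eqref{E:MY} and Lemma \ref{L:chi},
$$\tfrac{2}{3}(g-1)(p-2)\le K_X^3\le 72\chi(\omega_X)\le 144p.$$
Thus $g-1\le 216p/(p-2)=216+432/(p-2)$.
\end{proof}

Together with Theorem \ref{T:surf}, this proves Theorem \ref{T:main}.

\begin{setup} {\bf The question of sharp bounds.}
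We make no claim of sharpness. In particular, the argument above does not
recover the bound $g\le 91$ that \cite{C-C} obtains for $p_g(X)\ge 183$. The
examples given there reach $g(F)=13$ and $p_g(F)=19$. As far as we know, the
optimal bounds, asked for in \cite{C-H}, \S4, remain unknown.
\end{setup}

\end{document}
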